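\documentclass[prd,aps,12pt]{revtex4}

\usepackage{bm}
\usepackage{amsmath}

\newcommand{\dif}{{\rm d}}
\newcommand{\del}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bn}{\bm{n}}

\begin{document}

\title{On fluctuations of the radiation by a heavy quark in ${\cal N}=4$ SYM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum fluctuations of the radiation by a heavy quark in ${\cal N}=4$
supersymmetric Yang-Mills theory are calculated at strong coupling. For an
arbitrary trajectory, closed expressions are derived for the angular correlations
of the emitted energy and for the noise accompanying the Abraham-Lorentz force.
For synchrotron radiation all cumulants of the emitted energy are obtained. The
known agreement between weak and strong coupling does not extend beyond the mean
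values.
\end{abstract}

\maketitle

\section{Introduction}

The mean radiation of an accelerated quark in strongly coupled ${\cal N}=4$
supersymmetric Yang-Mills theory has been obtained from the AdS/CFT
correspondence in \cite{Mikhailov,Athanasiou,Hatta}. Baier \cite{Baier}
stressed that the emitted power and the reaction force have the same form as at
weak coupling. He also conjectured a modification of the total time derivative in
the energy density. Fiol and Mart\'inez-Montoya \cite{FiolMM} later showed that
the unmodified term is reproduced at weak coupling by conformally coupled scalars.
They conjectured that the mean energy density depends on the coupling only through
its normalization, which is known exactly \cite{CHMS}. The present note goes from
these mean values to the fluctuations around them.

The starting point is the angular distribution of the emitted power and the
Abraham-Lorentz force \cite{Hatta,Baier,CGG},
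\begin{equation}\label{mean}
P_{emitt}(\bn,t)=\frac{T}{4\pi}\,\frac{a^2}{\gamma^4\xi^3}~,\qquad
\langle f^\mu\rangle=T\,(\dot a^\mu-a^2u^\mu)~,\qquad
T=\frac{\sqrt\lambda}{2\pi}~.
\end{equation}
Here $u^\mu=\gamma(1,\bm v)$, $a^\mu=\dot u^\mu$, $a^2=a^\mu a_\mu\ge0$ and
$\xi=1-\bn\cdot\bm v$. A dot denotes the derivative with respect to the proper
time $\tau$, and the signature is $(-+++)$. At weak coupling the string tension
$T$ is replaced by $\lambda/8\pi$.

Three results are derived, in the planar limit and at leading order in
$1/\sqrt\lambda$. For an arbitrary trajectory they are the correlator
(\ref{noise}) of the force and the covariance (\ref{EEC}) of the angular pattern.
For circular motion the result is the distribution (\ref{prob}), (\ref{rate}) of
the emitted energy, which contains all cumulants. The power (\ref{mean}) is
the first of these.

The closest earlier work is the following. The fluctuations of the force are known
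for uniform velocity and for uniform linear acceleration
\cite{CHMS,Xiao,Caceres,FGT}. The horizon on the string of an accelerated quark
is discussed in \cite{ChernicoffParedes,HubenySemenoff}. String fluctuations are
considered as a source of broadening in \cite{HattaUV}, and for a slightly wavy
line in \cite{Buchbinder}. Energy correlations at strong coupling are known for
states created by local operators \cite{HM,JRWW}. The full distribution of the
momentum transfer to a quark moving with constant velocity through a plasma was
found in \cite{RSW}, whose method is adapted in Sec.~\ref{sec:syn}. To our
knowledge, none of the three results above has been given before.

\section{Radiation in ${\cal N}=4$ SYM at weak coupling}

The observables are defined first, and their weak coupling values are recorded for
later comparison. The energy arriving in the direction $\bn$ is the operator
\begin{equation}
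\cE(\bn)=\lim_{r\to\infty}r^2\int\dif t~n_i\,T^{0i}(t,r\bn)~,\qquad
\langle\cE(\bn)\rangle=\int\dif t~P_{emitt}(\bn,t)~.
\end{equation}
Total time derivatives drop out of it. With
$\delta\cE=\cE-\langle\cE\rangle$, its covariance is
\begin{equation}
C(\bn,\bn')=\tfrac12\,\langle\{\delta\cE(\bn),\delta\cE(\bn')\}\rangle~.
\end{equation}
Consider also motion on a circle, with speed $v$ and frequency $\omega$, during a
long time $t$. The cumulants per unit time, $\kappa_n$, of the total emitted
energy $E=\int\dif\Omega\,\cE$ are defined by
\begin{equation}\label{cum}
\ln\langle e^{sE/\omega}\rangle\simeq
t\sum_{n\ge1}\frac{\kappa_n}{\omega^n}\,\frac{s^n}{n!}~.
\end{equation}

At order $\lambda$ the gluons and scalars are emitted independently, as photons
are by a classical current, with $e^2\to\lambda/8\pi$ \cite{Hatta,Baier}. Each
quantum arrives in a single direction. For a slow quark the emission is isotropic
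and
\begin{equation}\label{Cweak}
C_{weak}(\bn,\bn')=\delta^{(2)}(\bn,\bn')\,\frac{\lambda}{32\pi^3}
\int_0^\infty\dif k~k\,|\tilde{\bm a}(k)|^2~,\qquad
\tilde{\bm a}(k)=\int\dif t~\bm a(t)\,e^{-ikt}~.
\end{equation}

For circular motion the vector power in the $m$-th harmonic is \cite{Schwinger}
\begin{equation}
\frac{\dif P_m}{\dif\Omega}=\frac{e^2m^2\omega^2}{2\pi}
\left[v^2J_m'^{\,2}+\cot^2\Theta\,J_m^2\right]~,
\end{equation}
where the Bessel functions have the argument $mv\sin\Theta$. The scalar adds
$J_m^2/\gamma^2$ to the bracket. Quanta of energy $m\omega$ are therefore emitted
at the rate $(\lambda/8\pi)\,\omega\,r_m$, with
\begin{equation}
r_m=m\,v^2\int\frac{\dif\Omega}{4\pi}
\left[J_{m-1}^2+J_{m+1}^2-2J_m^2\right]~,\qquad
\kappa_n=\frac{\lambda}{8\pi}\,\omega^{n+1}\sum_{m\ge1}m^n\,r_m~.
\end{equation}
Expanding in $v$ gives $r_m=O(v^{2m})$ and
\begin{equation}\label{rweak}
r_1=v^2-\tfrac23v^4+\dots~,\qquad r_2=\tfrac43v^4+\dots~,\qquad
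\frac{\kappa_2}{\kappa_1}=\omega\left(1+\tfrac83v^2+\dots\right)~.
\end{equation}

\section{Force and radiation pattern at strong coupling}\label{sec:gen}

Let the quark follow a smooth timelike worldline $x_q^\mu(\tau)$. The acceleration
is arbitrary during a finite interval and vanishes outside of it. Before this
interval the field is in its ground state. It is convenient to use a Fermi-Walker
frame $e_i^\mu$, $i=1,2,3$,
\begin{equation}
\dot u^\mu=a_i\,e_i^\mu~,\qquad \dot e_i^\mu=a_i\,u^\mu~,
\end{equation}
in which the force (\ref{mean}) reads $T\dot a_ie_i^\mu$. A point $(X^\mu,z)$ of
AdS$_5$ with unit radius is represented by
\begin{equation}
Y=(Y^+,Y^-,Y^\mu)=\frac1z\,(1,\,X^2+z^2,\,X^\mu)~,\qquad
Y\cdot Y=Y^\mu Y_\mu-Y^+Y^-=-1~.
\end{equation}

The classical string is Mikhailov's solution \cite{Mikhailov},
$X^\mu=x_q^\mu+zu^\mu$, i.e.
\begin{equation}\label{Mik}
Y=\dot l+\rho\,l~,\qquad l=(1,\,x_q^2,\,x_q^\mu)~,\qquad \rho=1/z~.
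\end{equation}
From $l^2=l\cdot\dot l=\dot l\cdot\ddot l=0$, $\dot l^2=-1$, $l\cdot\ddot l=1$
and $\ddot l^2=a^2$ the induced metric is
\begin{equation}\label{metric}
\dif s^2=-(\rho^2-a^2)\,\dif\tau^2+2\,\dif\tau\,\dif\rho~.
\end{equation}
An orthonormal basis of the normal directions in AdS$_5$ is
\begin{equation}\label{normal}
N_i=(0,\,2x_q\cdot e_i,\,e_i^\mu)-a_i\,l~,\qquad
\del_\rho N_i=0~,\qquad \dot N_i=-\dot a_i\,l~.
\end{equation}

Now perturb the string by $\delta Y=\phi_iN_i$. The quadratic action contains the
normal connection and the mass matrix $2\delta_{ij}-K^i_{ab}K^{j\,ab}$, where
$K^i_{ab}$ is the extrinsic curvature (see e.g.\ \cite{DGT}). By (\ref{normal})
the connection vanishes, and the only non-zero component of the curvature is
$K^i_{\tau\tau}=\dot a_i$. Since $g^{\tau\tau}=0$, also $K^i_{ab}K^{j\,ab}=0$.
For every trajectory the action is thus
\begin{equation}\label{S2}
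\cS_2=-\frac T2\int\dif\tau\,\dif\rho\,\sqrt{-g}\,
\left[(\nabla\phi_i)^2+2\phi_i^2\right]~.
\end{equation}
The $S^5$ coordinates and the fermions do not enter the force or $\cE(\bn)$
linearly. They contribute only at relative order $1/\sqrt\lambda$.

In order to solve (\ref{S2}), introduce the solution of Hill's equation
\begin{equation}\label{Hill}
\ddot\psi=\tfrac14\,a^2(\tau)\,\psi~,\qquad
\psi=1~~\mbox{before the acceleration starts}~,
\end{equation}
which satisfies $\psi\ge1$ and $\dot\psi\ge0$. Define
\begin{equation}\label{UV}
U=\int^\tau\frac{\dif\tau'}{\psi^2}~,\qquad
\frac1Z=\psi\,(\rho\,\psi+2\dot\psi)~,\qquad V=U+2Z~.
\end{equation}
Substitution shows that (\ref{metric}) equals $-\dif U\,\dif V/Z^2$. The whole
worldsheet $\rho>0$ therefore lies in one Poincar\'e patch of AdS$_2$. Before the
acceleration $Z=z$, and $(U+V)/2$ is the time in the rest frame of the quark. The
initial state is thus the Poincar\'e vacuum, $b_i(k)|0\rangle=0$, with
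\begin{eqnarray}
\phi_i&=&\int_0^\infty\frac{\dif k}{\sqrt{4\pi Tk^3}}
\left[b_i(k)\,\phi_k+{\rm h.c.}\right]~,\qquad
[b_i(k),b_j^\dagger(k')]=\delta_{ij}\,\delta(k-k')~,\label{modes}\\
\phi_k&=&\Big(\frac1Z-ik\Big)e^{-ikU}-\Big(\frac1Z+ik\Big)e^{-ikV}
=2i\,e^{-ik(U+Z)}\Big(\frac{\sin kZ}{Z}-k\cos kZ\Big)~.\label{phik}
\end{eqnarray}

Consider first the force. Near the boundary $Z\simeq z/\psi^2$ and
$\phi_k\simeq\frac23\,ik^3Z^2e^{-ikU}$. The string is displaced by
$z\phi_ie_i^\mu$, so that its pull $T\del_zX^\mu/z^2$ on the quark acquires the term
\begin{equation}\label{eta}
\eta_i=3T\lim_{z\to0}\frac{\phi_i}{z^2}
=\int_0^\infty\frac{\dif k}{\sqrt{4\pi Tk^3}}
\left[\frac{2iTk^3}{\psi^4}\,e^{-ikU}\,b_i(k)+{\rm h.c.}\right]~.
\end{equation}
Using $\int_0^\infty\dif k\,k^3e^{-ikx}=6/(x-i0)^4$, one obtains
\begin{equation}\label{noise}
f^\mu=(T\dot a_i+\eta_i)\,e_i^\mu~,\qquad
\langle\eta_i(\tau)\,\eta_j(\tau')\rangle=
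\frac{3\sqrt\lambda}{\pi^2}\,\frac{\delta_{ij}}{[S(\tau,\tau')-i0]^4}~.
\end{equation}
Here $S=\psi(\tau)\psi(\tau')[U(\tau)-U(\tau')]$ is the solution of
\begin{equation}
\del_\tau^2S=\tfrac14\,a^2(\tau)\,S~,\qquad S(\tau',\tau')=0~,\qquad
\del_\tau S\,|_{\tau=\tau'}=1~.
\end{equation}
The fluctuating force is orthogonal to the velocity. In the Fermi-Walker frame its
correlator depends only on the magnitude of the acceleration between the two times.
The Schwarzian derivative of $U(\tau)$ is $-a^2/2$, and (\ref{noise}) is a
reparametrized correlator of the kind familiar from nearly-AdS$_2$ gravity
\cite{MSY}. For $a=0$ and for uniform linear acceleration it reduces to the results
of \cite{CHMS,FGT} at large $\lambda$.

Next consider the angular pattern. The operator $\cE(\bn)$ measures the matter
crossing the Poincar\'e horizon $Y^+=0$ \cite{HM}. There $Y^\mu$ is a unit
timelike vector, and an element crossing at $Y^\mu$ carries a four-momentum
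$Y^\mu\dif M$. The result of \cite{HM} is that this element contributes
\begin{equation}\label{HMformula}
\dif\cE(\bn)=h(Y)\,\dif M~,\qquad
h(Y)=\frac{1}{4\pi\,(-Y^\mu n_\mu)^3}~,\qquad n^\mu=(1,\bn)~.
\end{equation}
The momentum current on the string is
$T\sqrt{-g}\,(Y^\mu\nabla^aY^+-Y^+\nabla^aY^\mu)$. If the string meets the horizon
along the curve $\rho=\rho_*(\tau)$, its flux through this curve gives
\begin{equation}\label{dM}
\frac{\dif M}{\dif\tau}=
-T\sqrt{-g}\,\left(\nabla^\rho Y^+-\dot\rho_*\,\nabla^\tau Y^+\right)~.
\end{equation}
For the solution (\ref{Mik}) one has $Y^+=\rho$, $\rho_*=0$, $Y^\mu=u^\mu$ and
$\dif M=Ta^2\dif\tau$. This reproduces $P_{emitt}$ of (\ref{mean}).

To first order in $\phi_i$, Eq.~(\ref{normal}) implies
\begin{equation}
Y^+=\rho-a_i\phi_i~,\qquad \rho_*=a_i\phi_i~,\qquad
g^{\rho\rho}=\rho^2-a^2+2\dot a_i\phi_i~,
\end{equation}
while $g^{\tau\rho}=1$, $g^{\tau\tau}=0$ and $\sqrt{-g}=1$ are unchanged. When
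this is inserted in (\ref{dM}) the terms with $\dot a_i$ cancel, and
\begin{equation}\label{dM1}
\frac{\dif M}{\dif\tau}=T\,(a^2+a_i\Pi_i)~,\qquad
\Pi_i=(2\del_\tau-a^2\del_\rho)\,\phi_i~,\qquad
Y^\mu=u^\mu+\phi_i\,e_i^\mu~,
\end{equation}
with all fields taken at $\rho=0$. The shift of $Y^\mu$ changes $h$ by
$3h\,\nu_i\phi_i$, where $\nu_i=e_i^\mu n_\mu/(\gamma\xi)$ is the direction of
observation in the instantaneous rest frame. Hence
\begin{equation}\label{dE}
\delta\cE(\bn)=\frac{T}{4\pi}\int\frac{\dif\tau}{\gamma^3\xi^3}
\left[a_i\Pi_i+3a^2\nu_i\phi_i\right]~.
\end{equation}

The operator $2\del_\tau-a^2\del_\rho$, applied to $U$, $1/Z$ and $V$ at $\rho=0$,
gives $2/\psi^2$, $4\dot\psi^2$ and $0$, respectively. The mode functions entering
(\ref{dE}) are therefore
\begin{eqnarray}
\phi_k&=&(2\psi\dot\psi-ik)\,e^{-ikU}-(2\psi\dot\psi+ik)\,e^{-ikV}~,\qquad
V=U+\frac{1}{\psi\dot\psi}~,\nonumber\\
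\Pi_k&=&\Big(4\dot\psi^2-4ik\,\frac{\dot\psi}{\psi}-\frac{2k^2}{\psi^2}\Big)
e^{-ikU}-4\dot\psi^2e^{-ikV}~.\label{Pik}
\end{eqnarray}
Finally, (\ref{modes}) and (\ref{dE}) give the covariance of the radiation
pattern,
\begin{eqnarray}
C(\bn,\bn')&=&\frac{\sqrt\lambda}{8\pi^2}\int_0^\infty\frac{\dif k}{k^3}~
{\rm Re}\sum_{i=1}^3\cA_i(k,\bn)\,\cA_i(k,\bn')^*~,\nonumber\\
\cA_i(k,\bn)&=&\frac{1}{4\pi}\int\frac{\dif\tau}{\gamma^3\xi^3}
\left[a_i\,\Pi_k+3a^2\nu_i\,\phi_k\right]~.\label{EEC}
\end{eqnarray}

The integral over $k$ converges for all directions, including $\bn=\bn'$. For
small $k$, note that $|\Pi_k|\le4k^2$ and
$|\phi_k|\le{\rm const}\cdot k\,\min(1,k^2Z^2)$, where at $\rho=0$
\begin{equation}
Z=\frac{1}{2\psi\dot\psi}\le\frac{2}{\int^\tau a^2\,\dif\tau'}~.
\end{equation}
Taking $\int^\tau a^2\dif\tau'$ as the integration variable in the second term of
$\cA_i$, one finds $\cA_i=O(k^2)$. For large $k$ the terms with $e^{-ikU}$ are
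Fourier transforms of smooth functions of compact support, and decay. Those with
$e^{-ikV}$ are bounded after a partial integration, because
$\dot V=-a^2/4\dot\psi^2$ implies
\begin{equation}\label{parts}
a^2\,(2\psi\dot\psi+ik)\,e^{-ikV}=\frac{\dif}{\dif\tau}\big(4\dot\psi^2e^{-ikV}\big)~.
\end{equation}

Momentum conservation provides a check of (\ref{noise}) against (\ref{dE}).
From (\ref{Hill}), (\ref{Pik}) and (\ref{parts}) one has
$\dot\Pi_k-a^2\phi_k=2ik^3e^{-ikU}/\psi^4$, i.e.\
$T(\dot\Pi_i-a^2\phi_i)=\eta_i$. Since $\int\dif\Omega\,n^\mu h(Y)=Y^\mu$, the
fluctuation of the emitted four-momentum is
\begin{equation}\label{balance}
\int\dif\Omega~n^\mu\,\delta\cE(\bn)
=T\int\dif\tau\left[\dot e_i^\mu\,\Pi_i+a^2e_i^\mu\phi_i\right]
=-\int\dif\tau~\eta_i\,e_i^\mu~.
\end{equation}
The boundary terms vanish for wave packets. The right hand side is minus the
fluctuation of the impulse on the quark, as it must be.

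For a slow quark, to lowest order in the acceleration, $\psi=1$ and
$\cA_i=-k^2\tilde a_i(k)/2\pi$. Then
\begin{equation}\label{Cstrong}
C(\bn,\bn')=\frac{\sqrt\lambda}{32\pi^4}\int_0^\infty\dif k~k\,|\tilde{\bm a}(k)|^2~.
\end{equation}
The delta function of (\ref{Cweak}) is replaced by the constant $1/4\pi$, together
with $\lambda/4\to\sqrt\lambda$. In this limit each quantum is spread uniformly over
the sphere, as for the states of \cite{HM}.

\section{Synchrotron radiation at strong coupling}\label{sec:syn}

For circular motion one can go beyond the Gaussian approximation. In this section
$\omega=1$, until it is restored in the results. Let $\cU$ be the evolution
operator for the given trajectory, with the quark at rest at the beginning and at
the end. Let $H$ be the energy measured from the ground state. The generating
function (\ref{cum}) is $\langle0|\,\cU^\dagger e^{sH}\cU\,|0\rangle$. For $s=ib$
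the operator $e^{ibH}\cU e^{-ibH}$ describes the same trajectory delayed by $b$. Up
to end effects, which do not grow with $t$, this is a rotation by the angle
\begin{equation}
\chi=-b=is~.
\end{equation}
The generating function is thus a Wilson loop on the Schwinger-Keldysh contour,
with the forward branch rotated by $\chi$ relative to the backward one. At strong
coupling it equals $e^{i\cS}$, where $\cS$ is the action of a complex classical
string.

The standard real-time prescription \cite{SvR,GCL,RSW} is used for this string. Its
two sheets pass the worldsheet horizon on opposite sides in the complex radial
plane, and are joined behind it. They form a single solution along a path which
starts at the boundary, encircles the horizon and returns to the boundary. The
orientation of the path is the one which gives a positive variance.

For large $t$ the solution is stationary. In polar coordinates $(r,\varphi)$ of the
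plane of motion, $\varphi$ is the time plus a function $\theta(\sigma)$, while $r$
and $z$ depend on $\sigma$ only. The Nambu-Goto action is
\begin{equation}
\cS=-Tt\int\frac{\dif\sigma}{z^2}\,
\sqrt{(1-r^2)(r'^2+z'^2)+r^2\theta'^2}~.
\end{equation}
Define the momenta from the integrand. Then $p_\theta=-J$ is conserved, $TJ$ is the
energy flux along the string, and
\begin{equation}\label{HJ}
p_r^2+p_z^2+J^2\,\frac{1-r^2}{r^2}=\frac{1-r^2}{z^4}~.
\end{equation}
The integrability of such periodic strings is well known \cite{DrukkerFiol}. Here
(\ref{HJ}) separates in the elliptic coordinates
\begin{equation}
r^2=xy~,\qquad z^2=(x-1)(1-y)~,
\end{equation}
in which the quark sits at $x=1$, $y=v^2$. Indeed,
$(x-y)(p_r^2+p_z^2)=4x(x-1)p_x^2+4y(1-y)p_y^2$, and multiplying (\ref{HJ}) by
$x-y$ gives
\begin{eqnarray}
&&4x(x-1)\,p_x^2=W(x)~,\qquad 4y(1-y)\,p_y^2=-W(y)~,\nonumber\\
&&W(x)=\frac{x}{(x-1)^2}+J^2\,\frac{(x-1)^2}{x}-2J-\epsilon^2~,\label{sep}
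\end{eqnarray}
with the separation constant $\epsilon^2$. With a suitable choice of $\sigma$ the
equations of motion are
\begin{equation}\label{eom}
\dif\sigma=\frac{\dif x}{4x(x-1)\,p_x}=\frac{\dif y}{4y(1-y)\,p_y}~.
\end{equation}

Since $W(x)=W(1/x)$, both motions are described by one angle $\alpha$, with
$y=\sin^2\alpha$ for the one and $x=1/\sin^2\alpha$ for the other. In terms of it
\begin{equation}\label{wq}
W=w^2-\epsilon^2~,\qquad w(\alpha)=q-\frac Jq~,\qquad
q(\alpha)=\frac{\sin\alpha}{\cos^2\alpha}~.
\end{equation}
For $J>0$ the function $w$ increases from $-\infty$ to $\infty$ on $(0,\pi/2)$.
Denote by $\alpha_J$ its zero, by $\alpha_\pm$ the points where $w=\pm\epsilon$, and
put $\alpha_0=\arcsin v$, $w_0=w(\alpha_0)$.

The rotating string of \cite{Athanasiou} has $\epsilon=0$ and
\begin{equation}
J=J_0=q(\alpha_0)^2=\gamma^4v^2~.
\end{equation}
On it $y$ stays at the double zero $v^2$ of $W$, and the worldsheet horizon is the
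other double zero, $x=1/v^2$. For $\epsilon\neq0$ the horizon opens into a cut,
which the path has to encircle.

The parts of the path between $x=1$ and the cut cancel against each other. This
also removes the divergent quark mass. What remains is the closed loop around the
cut. Using $|\dif x|/2\sqrt{x(x-1)}=\dif\alpha/\sin\alpha$, it gives
\begin{equation}\label{loop}
\Delta\sigma=2i\int_{\alpha_-}^{\alpha_+}
\frac{\dif\alpha}{\sin\alpha\,\sqrt{\epsilon^2-w^2}}~,\qquad
\oint p_x\,\dif x=-2i\int_{\alpha_-}^{\alpha_+}
\frac{\dif\alpha}{\sin\alpha}\,\sqrt{\epsilon^2-w^2}~.
\end{equation}

During this imaginary interval $\Delta\sigma$ the coordinate $y=\sin^2\alpha$ must
start from $v^2$ and return to it. By (\ref{eom}) it obeys
$(\dif\alpha/\dif\sigma)^2=\epsilon^2-w^2$, so that $\alpha(\sigma)$ is even about
each turning point. For small $\epsilon$ this is a harmonic oscillation, which takes
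equal values at the two ends of an imaginary interval only if the midpoint is a
turning point. The solution connected to the rotating string therefore runs in
imaginary $\sigma$ from $\alpha_0$ to the nearest turning point $\alpha_t$ and back.
Here $\alpha_t=\alpha_+$ for $J<J_0$, and $\alpha_t=\alpha_-$ for $J>J_0$. This
fixes $\epsilon$ by the condition
\begin{equation}\label{match}
\int_{\alpha_-}^{\alpha_+}\frac{\dif\alpha}{\sin\alpha\,\sqrt{\epsilon^2-w^2}}
=\left|\int_{\alpha_t}^{\alpha_0}\frac{\dif\alpha}{\sqrt{w^2-\epsilon^2}}\right|~,
\end{equation}
and gives
$\int p_y\,\dif y=-2i\,|\int_{\alpha_t}^{\alpha_0}\dif\alpha\,\sqrt{w^2-\epsilon^2}\,|$.

The action is $\cS=-Tt\,[J\chi+\oint p_x\dif x+\int p_y\dif y]$. As usual in the
Hamilton-Jacobi method, the relation between $\chi$ and $J$ follows from its
stationarity in $J$. Inserting $\chi=is$, the generating function becomes
\begin{equation}\label{K}
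\ln\langle e^{sE/\omega}\rangle=T\omega t\,K(s)~,\qquad
K(s)=sJ-I(J)~,\qquad s=I'(J)~.
\end{equation}
Inverting the Laplace transform at the saddle point, the probability to emit the
energy $E$ is
\begin{equation}\label{prob}
{\rm Prob}(E)\sim\exp\Big[-\frac{\sqrt\lambda}{2\pi}\,\omega t\,I(J)\Big]~,\qquad
E=\frac{\sqrt\lambda}{2\pi}\,\omega^2t\,J~,
\end{equation}
with the rate function
\begin{equation}\label{rate}
I(J)=\min_{0\le\epsilon\le|w_0|}\left\{
2\int_{\alpha_-}^{\alpha_+}\frac{\dif\alpha}{\sin\alpha}\,\sqrt{\epsilon^2-w^2}
+2\left|\int_{\alpha_t}^{\alpha_0}\dif\alpha\,\sqrt{w^2-\epsilon^2}\right|
\right\}~.
\end{equation}

The form of a minimum arises as follows. The derivative of the bracket with respect
to $\epsilon^2$ is the left hand side of (\ref{match}) minus the right hand side.
For $J\ne J_0$ it tends to $-\infty$ as $\epsilon\to0$, and it is positive at
$\epsilon=|w_0|$. The minimum therefore solves (\ref{match}), and if there are
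several solutions it selects the most probable one. Near $J_0$ there is only one,
as will be seen next, so that the cumulants are unambiguous. Far from $J_0$ it is
assumed, as is customary, that no other complex saddle dominates.

To extract the cumulants, take $w$ as the integration variable. Put
$D(w)=\dif\alpha/\dif w$ and $\tilde D(w)=D/\sin\alpha$. Write
$\epsilon=w_0/\cosh\vartheta$, which now carries the sign of $w_0$. Then
(\ref{rate}) and (\ref{match}) become
\begin{eqnarray}
&&I=2\epsilon^2\int_0^\pi\dif\beta\,\sin^2\beta~\tilde D(\epsilon\cos\beta)
+2\epsilon^2\int_0^\vartheta\dif\beta\,\sinh^2\beta~D(\epsilon\cosh\beta)~,
\label{Iexp}\\
&&\int_0^\pi\dif\beta~\tilde D(\epsilon\cos\beta)
=\int_0^\vartheta\dif\beta~D(\epsilon\cosh\beta)~.\label{matchexp}
\end{eqnarray}
At $w_0=0$ the only root of (\ref{matchexp}) is $\vartheta=\pi/v$, and it is
simple. Hence $I(J)$ is analytic near $J_0$, and every cumulant
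$\kappa_n=T\omega^{n+1}K^{(n)}(0)$ follows by Taylor expansion.

Because (\ref{Iexp}) is stationary in $\vartheta$, the value
$\vartheta=\pi/\sin\alpha_J$ is sufficient up to third order:
\begin{equation}
I=D(0)\,w_0^2\tanh\vartheta+\tfrac23\,D'(0)\,w_0^3\tanh^3\vartheta+O(w_0^4)~.
\end{equation}
Here $D(0)=1/2q'$ and $D'(0)=(q'^2/q-q'')/4q'^3$, with $q$ and its derivatives
taken at $\alpha_J$. With $\delta=J-J_0$ one has $w_0=-\delta/q$ and
$\alpha_J-\alpha_0=\delta/2qq'+O(\delta^2)$, where at $\alpha_0$
\begin{equation}
q=\gamma^2v~,\qquad q'=\gamma^3(1+v^2)~,\qquad q''=\gamma^4v\,(5+v^2)~.
\end{equation}
Comparing with $I=\delta^2/2K''-K'''\delta^3/6K''^3+\dots$, and writing
$c=\coth(\pi/v)$, leads to
\begin{eqnarray}
\kappa_1&=&\frac{\sqrt\lambda}{2\pi}\,\omega^2\gamma^4v^2~,\nonumber\\
\kappa_2&=&\frac{\sqrt\lambda}{2\pi}\,\omega^3\gamma^7v^2\,(1+v^2)\,c~,
\label{kappas}\\
\kappa_3&=&\frac{\sqrt\lambda}{2\pi}\,\omega^4\gamma^{10}v^2
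\left[1-3v^2+\frac32\,v^2(5+v^2)\,c^2
+\frac{3\pi}{2v}\,(1-v^4)\,c\,(c^2-1)\right]~.\nonumber
\end{eqnarray}
The first line is the power found in \cite{Mikhailov,Athanasiou}.

The second line can be checked with the operator calculation of
Sec.~\ref{sec:gen}, which makes no use of the complex path. For constant
$a=\gamma^2v\omega$ one has $S=(2/a)\sinh[a(\tau-\tau')/2]$. The vector $e_i^0$ has
the length $\gamma v$ and stays in a plane. Since $\dot e_i^0=\gamma a_i$, it rotates
with the frequency $\Omega=a/v$. Then (\ref{balance}) and (\ref{noise}) give
\begin{equation}
\kappa_2=\frac1\gamma\,\frac{6T}{\pi}\,\gamma^2v^2\int\dif\tau\,
\frac{(a/2)^4\cos\Omega\tau}{\sinh^4[a(\tau-i0)/2]}
=T\gamma v^2\,\Omega\,(\Omega^2+a^2)\coth\frac{\pi\Omega}{a}~,
\end{equation}
in agreement with (\ref{kappas}).

For small $v$ at fixed $s$ the result becomes elementary. By (\ref{matchexp}),
$\epsilon/w_0$ is then of order $\exp(-\pi/\sin\alpha_J)$. To all orders in $v$ one
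may therefore set $\epsilon=0$, so that
$I=2\int_{\alpha_J}^{\alpha_0}\dif\alpha\,(q-J/q)$. The primitives of $q$ and of
$1/q$ are $1/\cos\alpha$ and $\cos\alpha+\ln\tan(\alpha/2)$. With
$v_s=\sin\alpha_J$, Eq.~(\ref{K}) becomes
\begin{equation}\label{Kepler}
K(s)=2\,[\gamma(v_s)-\gamma(v)]~,\qquad
\Lambda(v_s)=e^{s/2}\Lambda(v)~,\qquad
\Lambda(v)=\frac{v\,e^{1/\gamma}}{1+1/\gamma}~.
\end{equation}
As $\gamma$ is a power series in $\Lambda^2$, this has the form
$K=\sum_mr_m(e^{ms}-1)$. The energy thus comes in integer multiples of $\omega$, as
it must for a periodic source, although this was not imposed on the string. The
first coefficients are
\begin{equation}\label{rstrong}
r_1=v^2-\tfrac12v^4+\dots~,\qquad r_2=\tfrac54v^4+\dots~,\qquad
\frac{\kappa_2}{\kappa_1}=\omega\left(1+\tfrac52v^2+\dots\right)~.
\end{equation}
They differ from the weak coupling values (\ref{rweak}), while the sum
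$r_1+2r_2=v^2+2v^4+\dots$ is the same.

The two ends of the distribution can be evaluated for every $v$. For $J\to0$ the
first integral in (\ref{rate}) diverges at any fixed $\epsilon>0$, because
$\alpha_-\to0$. It increases with $\epsilon$, and both terms are non-negative. The
minimum therefore moves to $\epsilon\to0$, and
$I(0)=2\int_0^{\alpha_0}q\,\dif\alpha=2(\gamma-1)$. The probability that nothing is
emitted is
\begin{equation}\label{vac}
{\rm Prob}(0)\sim\exp\Big[-\frac{\sqrt\lambda}{\pi}\,(\gamma-1)\,\omega t\Big]~.
\end{equation}
This is the squared modulus of the ordinary time-ordered Wilson line, which allows a
check. The continuation $v^2\to-v_E^2$ turns the worldline into a Euclidean helix.
The exponent of the amplitude per turn becomes
$\sqrt\lambda\,[1-(1+v_E^2)^{-1/2}]$. For vanishing pitch, $v_E\to\infty$, it
reproduces the value $e^{\sqrt\lambda}$ of the circular Wilson loop
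\cite{BCFM,DGO}.

For $J\to\infty$ keep $\hat\epsilon=\epsilon/J$ fixed. Then
$W/J^2\to(1-y)^2/y-\hat\epsilon^2$, with zeros $y_-<1$ and $1/y_-$. The two sides of
(\ref{match}) become integrals of the same differential,
$\dif y/\sqrt{|(y-y_-)(y-1)(y-1/y_-)|}$, over $(1,1/y_-)$ and over $(v^2,y_-)$. The
first is a half-period of an elliptic curve and equals the integral over
$(-\infty,y_-)$. It is thus the larger one, and the minimum lies at
$\hat\epsilon\to0$. Consequently
\begin{equation}\label{tail}
\lim_{J\to\infty}\frac{I(J)}{J}=2\int_{\alpha_0}^{\pi/2}\frac{\dif\alpha}{q}
=-2\ln\Lambda(v)~,
\end{equation}
i.e.\ the probability falls like $\Lambda^{2E/\omega}$. This is the same exponential
as that of the high harmonics at weak coupling, $J_m(mv)^2\sim\Lambda^{2m}$. Such an
agreement is expected, since $s=-2\ln\Lambda$ is the point where the two branches of
the Wilson loop first become lightlike separated.

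\section{Conclusion}

The mean power and the mean force have the same form in weakly and strongly coupled
${\cal N}=4$ SYM, but the radiation itself is different. For a slow quark the
difference appears in the angular correlations, (\ref{Cweak}) against
(\ref{Cstrong}). For synchrotron radiation it appears even in the total energy.
The variance per unit of emitted energy at strong coupling is
\begin{equation}
\frac{\kappa_2}{\kappa_1}=\gamma^3\omega\,(1+v^2)\coth\frac{\pi}{v}~,
\end{equation}
which departs from the weak coupling value at relative order $v^2$. No substitution
of the type $\lambda/4\to\sqrt\lambda$ can relate the two distributions.

For an arbitrary trajectory the second moments (\ref{noise}) and (\ref{EEC}) are
determined by one solution of the linear equation (\ref{Hill}). Their derivation
uses only the AdS/CFT dictionary at leading order. The higher cumulants have been
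obtained for circular motion only, and they rely in addition on the standard
real-time prescription for the string. The dominance of the stationary saddle far
from the mean is not proved here, but it is supported by the limits (\ref{vac}) and
(\ref{tail}) at the two ends of the distribution.

\begin{thebibliography}{99}

\bibitem{Mikhailov}
A.~Mikhailov, ``Nonlinear waves in AdS/CFT correspondence,''
arXiv:hep-th/0305196.

\bibitem{Athanasiou}
C.~Athanasiou, P.~M.~Chesler, H.~Liu, D.~Nickel and K.~Rajagopal,
``Synchrotron radiation in strongly coupled conformal field theories,''
arXiv:1001.3880.

\bibitem{Hatta}
Y.~Hatta, E.~Iancu, A.~H.~Mueller and D.~N.~Triantafyllopoulos,
``Radiation by a heavy quark in ${\cal N}=4$ SYM at strong coupling,''
arXiv:1102.0232.

\bibitem{Baier}
R.~Baier, ``On radiation by a heavy quark in ${\cal N}=4$ SYM,''
arXiv:1107.4250.

\bibitem{FiolMM}
B.~Fiol and J.~Mart\'inez-Montoya, ``On scalar radiation,'' arXiv:1907.08161.

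\bibitem{CHMS}
D.~Correa, J.~Henn, J.~Maldacena and A.~Sever, ``An exact formula for the radiation
of a moving quark in ${\cal N}=4$ super Yang Mills,'' arXiv:1202.4455.

\bibitem{CGG}
M.~Chernicoff, J.~A.~Garc\'ia and A.~G\"uijosa,
``A tail of a quark in ${\cal N}=4$ SYM,'' arXiv:0906.1592.

\bibitem{Xiao}
B.-W.~Xiao, ``On the exact solution of the accelerating string in AdS$_5$ space,''
arXiv:0804.1343.

\bibitem{Caceres}
E.~C\'aceres, M.~Chernicoff, A.~G\"uijosa and J.~F.~Pedraza, ``Quantum fluctuations
and the Unruh effect in strongly-coupled conformal field theories,''
arXiv:1003.5332.

\bibitem{FGT}
B.~Fiol, B.~Garolera and G.~Torrents, ``Exact momentum fluctuations of an
accelerated quark in ${\cal N}=4$ super Yang-Mills,'' arXiv:1302.6991.

\bibitem{ChernicoffParedes}
M.~Chernicoff and A.~Paredes, ``Accelerated detectors and worldsheet horizons in
AdS/CFT,'' arXiv:1011.4206.

\bibitem{HubenySemenoff}
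V.~E.~Hubeny and G.~W.~Semenoff, ``String worldsheet for accelerating quark,''
arXiv:1410.1171.

\bibitem{HattaUV}
Y.~Hatta, E.~Iancu, A.~H.~Mueller and D.~N.~Triantafyllopoulos, ``Aspects of the
UV/IR correspondence: energy broadening and string fluctuations,''
arXiv:1011.3763.

\bibitem{Buchbinder}
E.~I.~Buchbinder and A.~A.~Tseytlin, ``One-loop correction to the energy of a wavy
line string in AdS$_5$,'' arXiv:1309.1581.

\bibitem{HM}
D.~M.~Hofman and J.~Maldacena, ``Conformal collider physics: energy and charge
correlations,'' arXiv:0803.1467.

\bibitem{JRWW}
M.~Jackson, L.~Ren, B.~Wang and C.~Wen, ``Energy-energy correlators at strong
coupling,'' arXiv:2607.21139.

\bibitem{RSW}
K.~Rajagopal, B.~Scheihing-Hitschfeld and U.~A.~Wiedemann, ``Dynamics of heavy
quarks in strongly coupled ${\cal N}=4$ SYM plasma,'' arXiv:2501.06289.

\bibitem{Schwinger}
J.~Schwinger, ``On the classical radiation of accelerated electrons,''
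Phys.\ Rev.\ {\bf 75} (1949) 1912.

\bibitem{DGT}
N.~Drukker, D.~J.~Gross and A.~A.~Tseytlin, ``Green-Schwarz string in
AdS$_5\times S^5$: semiclassical partition function,'' arXiv:hep-th/0001204.

\bibitem{MSY}
J.~Maldacena, D.~Stanford and Z.~Yang, ``Conformal symmetry and its breaking in two
dimensional nearly anti-de-Sitter space,'' arXiv:1606.01857.

\bibitem{SvR}
K.~Skenderis and B.~C.~van Rees, ``Real-time gauge/gravity duality,''
arXiv:0805.0150.

\bibitem{GCL}
P.~Glorioso, M.~Crossley and H.~Liu, ``A prescription for holographic
Schwinger-Keldysh contour in non-equilibrium systems,'' arXiv:1812.08785.

\bibitem{DrukkerFiol}
N.~Drukker and B.~Fiol, ``On the integrability of Wilson loops in
AdS$_5\times S^5$: some periodic ansatze,'' arXiv:hep-th/0506058.

\bibitem{BCFM}
D.~Berenstein, R.~Corrado, W.~Fischler and J.~Maldacena, ``The operator product
expansion for Wilson loops and surfaces in the large $N$ limit,''
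arXiv:hep-th/9809188.

\bibitem{DGO}
N.~Drukker, D.~J.~Gross and H.~Ooguri, ``Wilson loops and minimal surfaces,''
arXiv:hep-th/9904191.

\end{thebibliography}

\end{document}
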